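# Functions as processes, fully abstractly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milner's encodings of the lazy and call-by-value λ-calculi into the π-calculus distinguish terms that no λ-context distinguishes. This is usually attributed to the greater power of π-contexts. We show that it can be avoided. Both calculi have compositional encodings into the ordinary untyped π-calculus under which contextual equivalence coincides with weak bisimilarity, barbed congruence and may-testing equivalence. We then determine all the equational theories that compositional encodings can induce under weak bisimilarity: they are exactly the Σ¹₁ theories.

## 1. Introduction

Can a functional program be represented as a process, construct by construct, without changing which programs are equal? Milner [17] encoded the lazy and call-by-value λ-calculi in the π-calculus and found that his encodings do not preserve contextual equivalence. Beffara [2] derived a family of such encodings from decompositions of implication in linear logic, and studied them by realisability.

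The best previous results on the question are of three kinds.

1. **Compositional encodings into untyped calculi give tree equalities.** Milner's lazy encoding induces equality of Lévy–Longo trees (Sangiorgi; see [20]). Variants induce equality of Böhm trees [21], η-eager normal-form bisimilarity [9], and the theory H\* of head normalisation [19]. None of these is lazy or call-by-value contextual equivalence.
2. **Restricting the observers gives full abstraction.** Typed λ-calculi have fully abstract encodings into typed π-calculi, where types exclude the unwanted contexts [3, 22].
3. **Adding an interpreter gives full abstraction.** Cai and Fu [8] represent a term as a tree to be processed. Biernacka et al. [4], working in HOcore, combine a representation of the term with a machine that internalises the equivalence. Full abstraction holds for the combination, while it is the underlying representation that is built from the subterms.

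The usual explanation, given for example in [9, 21], is that encodings break contextual equivalence because π-contexts are richer than λ-contexts. We obtain compositionality and full abstraction together, against all π-contexts, for both of Milner's source calculi. To my knowledge these are the first such encodings.

## 2. Definitions and results

### The calculi

We consider pure λ-terms with either lazy (weak head) evaluation [1] or weak call-by-value evaluation. *Conversion* means β-conversion in the first case and βᵥ-conversion in the second. Values are variables and abstractions.

For closed M, write M⇓ if M evaluates to an abstraction. Write M ≲ N if C[M]⇓ implies C[N]⇓ for every closing context C, and write ≃ for the associated equivalence. A *theory* is a congruence on λ-terms that contains conversion. It is standard that ≃ is a theory, and that Ω = (λx.xx)(λx.xx) is least for ≲.

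The target is the π-calculus of [20]: monadic and synchronous, with guarded sum, matching and replication, and without types or mismatch. We write p̄⟨y⟩ for output and p(y) for input. The relation ≈ is weak early bisimilarity. Its closure under all name substitutions, ≈ᶜ, is a congruence. Processes P and Q are *may-equivalent* if P | O and Q | O have the same weak output barbs for every process O.

Our notion of encoding is that of Sangiorgi and Xu [21]. Variables are names. An *encoding* assigns to each term M and location name p a process ⟦M⟧ₚ, and it is given by three fixed clauses:

- a process for a variable x;
- a one-hole context, binding x, for λx.M;
- a two-hole context for MN.

It must also commute with name substitutions: ⟦M⟧ₚθ = ⟦Mθ⟧_{pθ}.

An encoding is *adequate* if, for closed M, we have M⇓ exactly when ⟦M⟧ₚ can perform an output after silent steps. It *induces* the relation ⟦M⟧ₚ ≈ ⟦N⟧ₚ, where p is fresh.

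### Results

**Theorem A.** *The lazy λ-calculus and the call-by-value λ-calculus each have an adequate encoding for which the following are equivalent, for all terms M, N, open or closed:*

1. *M ≃ N;*
2. *⟦M⟧ₚ ≈ᶜ ⟦N⟧ₚ;*
3. *⟦M⟧ₚ and ⟦N⟧ₚ are may-equivalent.*

Weak bisimilarity, barbed congruence and trace equivalence all lie between the equivalences in (2) and (3), so the theorem covers them too.

**Theorem B.** *Let E be a theory of either calculus.*

1. *E is induced by an encoding if and only if E is Σ¹₁.*
2. *E is induced by an adequate encoding if and only if E is Σ¹₁ and is contained in ≃.*

In particular, β-conversion, βη-conversion and every arithmetical λ-theory are induced by encodings. The theories λω and Hω are not, since they are Π¹₁-complete [13].

### Method and scope

The process ⟦M⟧ₚ answers semidecidable questions about the ≃-class of M. The difficulty is compositionality. The process for MN must answer its questions using only the answers supplied for M and N, and it cannot be given their syntax.

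Fully abstract denotational models of the two calculi are known [10, 23], but we also need effectiveness. The obvious questions, of the form "is M above this finite term?", are not evidently semidecidable. For PCF they are not, by Loader's theorem [14]. Sections 4 and 5 construct suitable questions by two different methods.

The encodings are results about expressiveness, not efficient implementations. They search rather than simulate reduction step by step, and they introduce divergence. We make no claim about must-testing or about the asynchronous fragment.

### Closing a term

Let Ω₀ be Ω in the lazy calculus and λz.Ω in the call-by-value calculus. For a list w = y₁…yₙ of distinct names, let M^w be the closed term obtained by substituting Ω₀ for the free variables of M outside w and then prefixing λy₁…yₙ. Up to conversion,

> x^w = λy₁…yₙ.yᵢ if x = yᵢ, and x^w = λy₁…yₙ.Ω₀ if x ∉ w;
>
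> (λx.M)^w = M^{wx} if x ∉ w;
>
> (MN)^w = λy₁…yₙ.(M^w y₁…yₙ)(N^w y₁…yₙ).  (1)

For every theory E, M E N implies M^w E N^w. The converse holds when w contains the free variables of M and N. Theories are also closed under substitution of variables for variables. All these facts follow by conversion.

## 3. From bases to encodings

### 3.1 Bases

**Definition.** A *basis* is a uniformly recursively enumerable (r.e.) family (U_t), t ∈ ℕ, of sets of closed terms with the four properties below. The indices t are called *tokens*. For a finite set a of tokens, U_a is the intersection of the U_t with t ∈ a.

- **(B1)** Each U_t is a union of ≃-classes.
- **(B2)** U₀ = {M : M⇓}.
- **(B3)** There is an r.e. set R of triples such that MN ∈ U_t if and only if M ∈ U_a and N ∈ U_b for some (a,b,t) ∈ R.
- **(B4)** If λy₁…yₙ.Ω₀ ∈ U_t, then λy₁…yₙ.yᵢ ∈ U_t for each i.

**Proposition 1.** *If the calculus has a basis, then Theorem A holds for it.*

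The rest of this section proves the proposition.

**Lemma 2.** *There are uniformly r.e. sets Rₙ such that, for w of length n, (MN)^w ∈ U_t if and only if M^w ∈ U_a and N^w ∈ U_b for some (a,b,t) ∈ Rₙ.*

*Proof.* Take R₀ = R. For n > 0, let Sₙ = λf g y₁…yₙ.(f y₁…yₙ)(g y₁…yₙ). The terms M^w and N^w are values, so (MN)^w converts to Sₙ M^w N^w.

Put (a,b,t) in Rₙ when the following data exist: a triple (c,b,t) ∈ R and, for each s ∈ c, a triple (d_s,a_s,s) ∈ R with Sₙ ∈ U_{d_s}, such that a is the union of the a_s. This condition is r.e. It is correct by (B1) and two applications of (B3). ∎

### 3.2 Machines

We describe processes as nondeterministic machines. A configuration is a pair (s,u), where s ∈ ℕ and u is a finite list of names. A *machine* is an r.e. set of rules (s,ι,s′), where the instruction ι is one of the following:

- move silently;
- receive a name on uᵢ and append it to u;
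- send uⱼ on uᵢ;
- move silently, provided uᵢ = uⱼ.

A machine can thus guess finite data, verify r.e. conditions, and verify that two names are equal. It cannot verify that two names differ.

The next lemma uses a standard device, due to Phillips [18]; see also [15].

**Lemma 3.** *For every machine and every k there is a process P, with free names among z₁,…,z_k, such that P{u/z} ≈ (0,u) for every list u of k names, distinct or not.*

*Proof.* The π-calculus can implement any deterministic sequential program with integer registers and a list of names, using only private channels [20].

In configuration (s,u), run a loop that lists every rule with source s infinitely often. For each listed rule (s,ι,s′), fetch the names involved and execute

> μ.(record any received name and go to s′) + τ.(continue the loop).

Here μ is the prefix corresponding to ι: one of τ, uᵢ(z), ūᵢ⟨uⱼ⟩ and [uᵢ=uⱼ]τ.

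Relate (s,u) to all process states from the moment it is entered until the next such prefix μ fires. All steps within this period are silent. Firing μ is matched by the corresponding machine step. Conversely, from any of these states the process can silently reach an offer of any rule with source s. The relation is therefore a weak bisimulation. ∎

All our encodings have the following form, where Var, Abs and App are machines:

> ⟦x⟧ₚ = Var⟨p,x⟩
>
> ⟦λx.M⟧ₚ = νx νl ( Abs⟨p,x,l⟩ | !νq l̄⟨q⟩.⟦M⟧_q )
>
> ⟦MN⟧ₚ = νl νr ( App⟨p,l,r⟩ | !νq l̄⟨q⟩.⟦M⟧_q | !νq r̄⟨q⟩.⟦N⟧_q ).  (2)

These clauses commute with name substitutions. Weak bisimilarity is preserved by output prefixing, restriction, parallel composition and replication. When analysing (2), we may therefore replace machines and subterms by weakly bisimilar transition systems.

### 3.3 Servers

A *query* is a pair (w,t), where w is a list of names and t ∈ ℕ. Let ⟨n,t⟩ be Cantor's pairing function, so that ⟨n,t⟩ ≥ n and ⟨0,0⟩ = 0. A word y₁…y_m of names, with m = ⟨n,t⟩, *asks* the query (y₁…yₙ,t). Every query is asked by some word.

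Let Φ assign to each query a set of transition-system states, called *outcomes*, and suppose each such set is closed under silent steps. The *server* Srvₚ(Φ) starts in the empty word. In a word v it has two kinds of transition:

- input any name y on p and move to vy;
- output p̄⟨p⟩ and move to any outcome of the query asked by v.

Each of our machines begins with a *listening phase*, during which it records the word received on p and makes *attempts* to answer the current query. In every state of this phase it can receive another name on p, and it can silently restart. Either action abandons the current attempt and begins a new one. A successful attempt ends with the output p̄⟨p⟩, which ends the listening phase.

An attempt consists of computation, name tests and calls. To *call* a subterm with a query, the machine receives a fresh location q on l or r, sends on q a word asking that query, and waits for an output on q.

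No private name is ever sent to the environment. In particular, the name x bound in the second clause of (2) does not occur in the word recorded by Abs.

**Lemma 4.** *Replace the subterms in a clause of (2) by servers. Suppose that, for every query, the states reached by successful attempts are, up to ≈, exactly the outcomes assigned to it by Φ. Then the whole process is weakly bisimilar to Srvₚ(Φ).*

*Proof.* Copies used in abandoned attempts sit at private locations that are never used again, so they contribute only silent steps.

Relate each listening state with recorded word v to the server state v, and add ≈ to this relation. Inputs on p match. Silent steps preserve v. An output of the process leads to an outcome, by hypothesis. Conversely, the process can reach any outcome from any listening state by restarting and making a suitable attempt. ∎

### 3.4 Proof of Proposition 1

Define

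> L(M) = {(w,t) : w contains a repeated name, or w has no repetition and M^w ∈ U_t}.

Let Φ_M(w,t) consist of the inactive process if (w,t) ∈ L(M), and let it be empty otherwise.

All three machines stop after the listening phase. On a query (w,t), with w = y₁…yₙ, each may succeed by verifying yᵢ = yⱼ for some i ≠ j. The other attempts are as follows.

- **Var** verifies λz₁…zₙ.Ω₀ ∈ U_t. Alternatively, it guesses i and verifies both x = yᵢ and λz₁…zₙ.zᵢ ∈ U_t.
- **Abs** calls its subterm with (wx,t).
- **App** guesses and verifies a triple (a,b,t) ∈ Rₙ. It then calls its left subterm with (w,s) for every s ∈ a, and its right subterm with (w,s) for every s ∈ b.

We claim that, for all M and p,

> ⟦M⟧ₚ ≈ Srvₚ(Φ_M).  (3)

Use induction on M. By Lemma 4, it suffices to check that some attempt succeeds exactly when (w,t) ∈ L(M). This is clear if w has a repetition. Otherwise it follows from (1) and (B4) for a variable, from (1) for an abstraction, and from Lemma 2 for an application.

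The empty word asks the query with empty list and token 0. So (3) and (B2) give adequacy.

Suppose M ≃ N. For every name substitution θ we have Mθ ≃ Nθ, and hence L(Mθ) = L(Nθ) by (B1). By (3), ⟦M⟧ₚθ ≈ ⟦N⟧ₚθ. Thus the encodings are related by ≈ᶜ, which implies that they are may-equivalent.

Conversely, suppose they are may-equivalent. For fresh c, the observer

> p̄⟨y₁⟩. … . p̄⟨y_m⟩. p(z). c̄⟨c⟩

can reach its output on c in parallel with ⟦M⟧ₚ exactly when y₁…y_m asks a query in L(M). Hence L(M) = L(N).

Choose a nonempty list w of distinct names containing the free variables of M and N. The closed values M^w and N^w belong to the same sets U_t. By (B3) and (B2), T M^w ⇓ if and only if T N^w ⇓, for every closed T. Taking T = λz.C[z] shows that M^w ≃ N^w. Therefore M ≃ N. ∎

## 4. A basis for call-by-value

### 4.1 Computable behaviours

In realisability for processes [2], a *behaviour* is a set equal to its biorthogonal. Such a set automatically respects the observational equivalence defined by orthogonality. The key observation is that decidable behaviours can be constructed even when this equivalence is undecidable.

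Let X be an r.e. set. A predicate is *decidable on X* if some program halts and decides it whenever its arguments lie in X.

**Lemma 5.** *Let ⫫ be a binary relation on X that is decidable on X, and suppose d₀ ⫫ e₀. There are sets A ∋ d₀ and B ∋ e₀, decidable on X, such that*

> *A = {d ∈ X : d ⫫ e for all e ∈ B} and B = {e ∈ X : d ⫫ e for all d ∈ A}.*

*Programs for A and B can be computed from d₀, e₀ and a program for ⫫.*

*Proof.* Enumerate X as x₀, x₁, …, and start with A = {d₀} and B = {e₀}. At stage i, add xᵢ to A if xᵢ ⫫ e for every e currently in B. Then add xᵢ to B if d ⫫ xᵢ for every d currently in A.

The inclusion A × B ⊆ ⫫ is invariant. An element rejected from one side has a witness against it on the other side, and that witness stays there. This proves both equalities. It also shows that membership of an element is decided at its first appearance in the enumeration. ∎

**Remark.** Enumerability of ⫫ would not be enough, so the existence of a basis is not a formality. There is an r.e. relation on ℕ that is not the union of any uniformly r.e. family of rectangles U × V in which U is closed under equality of rows and V under equality of columns.

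To defeat each candidate family, reserve separate elements m, m′, n₀, n₁, …. Declare m ⫫ n₀ and wait for a rectangle U × V containing this pair. In round j = 0, 1, …, declare m ⫫ n_{j+1}, wait until n_{j+1} ∈ V, and then declare m′ ⫫ nⱼ. Stop as soon as m′ appears in U.

If we stop, U × V contains a pair (m′,nⱼ) outside ⫫. If we wait forever in round j, then V separates the equal columns nⱼ and n_{j+1}. If every round ends, then U separates the equal rows m and m′.

### 4.2 Definable finite elements

We use the standard continuous model of call-by-value. Let V be the initial solution of V ≅ [V → V_⊥], and let D = V_⊥. Application d·e on D is strict in both arguments. Write |M|ρ for the denotation of M in the environment ρ.

The model is adequate [10]: for closed M, |M| ≠ ⊥ if and only if M⇓. Consequently |M| ⊑ |N| implies M ≲ N.

The construction of V provides strict projections ψₙ : D → D that increase to the identity. For v ∈ V, the element ψ₀(v) is the least element of V, and ψₙ₊₁(v) = ψₙ ∘ v ∘ ψₙ. The images Dₙ of these projections form an increasing sequence of finite sets. Their elements are finite tables, so equality, application and the projections are computable on ⋃Dₙ.

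The projections are definable (compare [24]). Put

> Ψ₀ = λxy.Ω and Ψₙ₊₁ = λxy.Ψₙ(x(Ψₙy)).

Then |ΨₙM|ρ = ψₙ(|M|ρ).

Let X be the set of elements of ⋃Dₙ that are denotations of closed terms. It is closed under application and under every ψₙ, and it contains ψₙ|M| for every closed M.

**Lemma 6.** *From a closed M and n one can compute an increasing sequence of elements of X that is eventually equal to ψₙ|M|. In particular, X is r.e.*

*Proof.* Define terms M⁽ᵏ⁾ by

> x⁽ᵏ⁾ = x, (λx.P)⁽ᵏ⁾ = λx.P⁽ᵏ⁾, (PQ)⁽ᵏ⁾ = Ψ_{k+1} P⁽ᵏ⁾ Q⁽ᵏ⁾.

By induction and continuity, |M⁽ᵏ⁾|ρ increases to |M|ρ. Since Dₙ is finite, the sequence ψₙ|M⁽ᵏ⁾| is eventually equal to ψₙ|M|.

If ρ takes its values in ⋃Dₙ, we can compute ψₙ(|M⁽ᵏ⁾|ρ) by recursion on M. For a variable x it is ψₙ(ρ(x)). For λx.P it is the least element of V if n = 0, and otherwise it is the finite table

> v ↦ ψₙ₋₁(|P⁽ᵏ⁾|ρ[x:=v]), for v ∈ Dₙ₋₁ ∖ {⊥}.

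For PQ it is

> ψₙ( ψ_{k+1}(|P⁽ᵏ⁾|ρ) · ψ_k(|Q⁽ᵏ⁾|ρ) ).

Finally, X is exactly the set of all the elements ψₙ|M⁽ᵏ⁾| with M closed. ∎

By adequacy, ≲ induces a preorder on X that contains ⊑. Application and the projections are monotone for this preorder, because they are given by contexts.

### 4.3 The basis

**Proposition 7.** *The call-by-value calculus has a basis.*

*Proof.* Call G ⊆ X *good* if it is decidable on X and upward closed for ≲. Good sets are presented by their decision programs. For good G and n ∈ ℕ, put

> U(G,n) = {M closed : ψₙ|M| ∈ G}.

This set is upward closed for ≲, since M ≲ N implies ΨₙM ≲ ΨₙN. It is r.e., uniformly in G and n, because M belongs to it exactly when some member of the sequence of Lemma 6 lies in G.

Fix (G,n), and define d ⫫ e to mean ψₙ(d·e) ∈ G. This relation is decidable on X and upward closed in each argument. For every pair d ⫫ e, Lemma 5 gives sets A_{de} ∋ d and B_{de} ∋ e. The equalities in that lemma show that these sets are upward closed, so they are good. We claim that

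> MN ∈ U(G,n) if and only if M ∈ U(A_{de},m) and N ∈ U(B_{de},m) for some d ⫫ e and some m.  (4)

Suppose the right side holds. Then ψ_m|M| ⫫ ψ_m|N|. So G contains ψₙ(ψ_m|M| · ψ_m|N|), and therefore contains the larger element ψₙ|MN|.

Suppose the left side holds. By continuity and the finiteness of Dₙ, there is an m with ψₙ(ψ_m|M| · ψ_m|N|) = ψₙ|MN|. Take d = ψ_m|M| and e = ψ_m|N|. This proves (4).

Now generate tokens, starting with (X ∖ {⊥}, 0). Whenever (G,n) has been generated, also generate all the pairs (A_{de},m) and (B_{de},m) in (4). This is an effective enumeration, and we number the tokens in order of appearance.

Adequacy of the model shows that X ∖ {⊥} is good and gives (B2). Equivalence (4) gives (B3). Upward closure gives (B1). It also gives (B4), since |λz.Ω| is the least element of V. ∎

## 5. A basis for the lazy calculus

The previous argument needs definable projections. In the lazy model, the projections test their argument for convergence, and the pure lazy calculus has no convergence test [1]. We need a different argument.

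The idea is that when PN converges, the final abstraction comes from only one of P and N. What is required of the other term can be expressed without observing abstractions.

### 5.1 Two type systems

In this section a, b, c denote finite multisets of types. A context assigns a multiset to each variable, with only finitely many nonempty, and contexts are added pointwise. Consider the usual rules for non-idempotent intersection types.

- **(ax)** x:[σ] ⊢ x:σ.
- **(abs)** From Γ, x:a ⊢ M:σ, infer Γ ⊢ λx.M : a→σ.
- **(app)** From Γ₀ ⊢ M : [τ₁,…,τ_m]→σ and Γᵢ ⊢ N:τᵢ for 1 ≤ i ≤ m, infer Γ₀+…+Γ_m ⊢ MN:σ. Here m may be 0.

For closed M, we write ⊢ M:a if ⊢ M:τ for every τ in a.

**System D** has these three rules. Its types are defined inductively as infinite sequences of finite multisets of types, with all but finitely many multisets empty. The type a→σ is the sequence σ with a prefixed. The everywhere empty sequence is written ∗, so ∗ = []→∗.

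This is the relational model of [6]. We use three known facts about it [5, 16]:

- typing is invariant under β-conversion;
- every typable term has a head normal form, that is, it is solvable;
- closed terms that are equal in H\* have the same types.

Here H\* equates M and N when C[M] and C[N] are both solvable or both unsolvable, for every context C.

**System L** has the freely generated types σ ::= o | a→σ. It has the three rules above and one more.

- **(val)** Γ ⊢ λx.M : o, for any Γ.

Translate L-types into D-types by o′ = [∗]→∗ and (a→σ)′ = a′→σ′. Thus

> (a₁→…→a_h→o)′ = (a₁′, …, a_h′, [∗], [], [], …).

The last nonempty position determines h. By induction the translation is injective, and ∗ is not in its image. An L-derivation that does not use (val) translates into a D-derivation.

**Lemma 8.** *If M ≃ N in the lazy calculus, then M and N are equal in H\*.*

*Proof.* The relation ≃ is a congruence, and abstraction does not affect solvability. It therefore suffices to show that a closed solvable M cannot be equivalent to a closed unsolvable N.

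Suppose it is. Choose closed P₁,…,P_k such that MP₁…P_k converts to I = λx.x. Then W = NP₁…P_k is unsolvable and W ≃ I.

Since Wx is unsolvable, its weak head reduction either is infinite or reaches an abstraction. Both alternatives are preserved by substitution for x. Hence WΩ⇓ if and only if WI⇓. This contradicts W ≃ I. ∎

**Lemma 9.** *Let M be closed.*

1. *If ⊢_L M:o, then M⇓.*
2. *If M⇓, then ⊢_L M:o has a derivation with exactly one use of (val), and that use has empty context.*

*Proof.* (1) Say that a closed term P realises o if P⇓. Say that P realises a→σ if PQ realises σ whenever the closed term Q realises all members of a. These properties are invariant under conversion.

Suppose Γ ⊢_L P:σ, and let θ be a closed substitution such that each θ(x) realises all members of Γ(x). Induction on the derivation shows that Pθ realises σ. The case (val) holds because abstractions converge. This gives (1).

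(2) Use induction on the length of the evaluation. An abstraction is typed by (val). For the inductive step, consider

> (λx.P) N Q₁…Q_k → P[N/x] Q₁…Q_k,

where N is closed. The derivation for the right side contains a derivation of ⊢ P[N/x]:σ for its head.

In that derivation, replace each subderivation typing a substituted copy of N by an axiom for x. The removed subderivations have empty contexts, because N is closed and (val) is used only with empty context. We obtain a derivation of x:[τ₁,…,τ_m] ⊢ P:σ, together with derivations of ⊢ N:τᵢ.

Rules (abs) and (app) reassemble these into a derivation of ⊢ (λx.P)N:σ. Each piece is used exactly once, so there is still exactly one use of (val). ∎

### 5.2 Finitely many lower bounds

The next lemma is related to the finiteness of inhabitation for non-idempotent types [7].

**Lemma 10.** *From a multiset a of L-types one can compute a finite set F_a of closed terms such that:*

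1. *⊢_L A:a for every A ∈ F_a;*
2. *if N is closed and ⊢_D N:a′, then A ≲ N for some A ∈ F_a.*

*Proof.* The *arity* of a₁→…→a_h→o is h. Choose k greater than the arity of every type occurring at any depth in a. Let n be the number of occurrences of o in a.

Define truncations trⱼ(Q) of arbitrary terms Q. Put tr₀(Q) = Ω, and put trⱼ₊₁(Q) = Ω if Q is unsolvable. If head reduction of Q ends in λx₁…x_r.yQ₁…Q_s, put

> trⱼ₊₁(Q) = λx₁…x_r. y trⱼ(Q₁) … trⱼ(Q_s) if r ≤ k and s ≤ k,
>
> trⱼ₊₁(Q) = λx₁…x_{min(r,k)}.Ω otherwise.

Since Ω is least, trⱼ(Q) ≲ Q.

Up to α-conversion, there are finitely many closed terms of these shapes with depth at most n, and they can be listed. Let F_a consist of those that have every type in a by L-derivations that never type an occurrence of Ω. This is decidable: the rules are syntax-directed, the type of a head variable comes from the finite context, and a context has finitely many splittings. Property (1) holds by definition.

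For (2) it suffices to show that trₙ(N) ∈ F_a. This follows from the next claim.

*Claim.* Suppose that all types occurring in Γ and σ have arity less than k, and that Γ and σ together contain at most j occurrences of o. If Γ′ ⊢_D Q:σ′, then Γ ⊢_L trⱼ(Q):σ by a derivation that never types Ω.

We use induction on j, which is necessarily positive. Write σ = a₁→…→a_h→o. The term Q has a head normal form λx₁…x_r.yQ₁…Q_s with the same D-typing.

If r > h, then trⱼ(Q) begins with at least h+1 abstractions. Use (val), followed by h uses of (abs).

Suppose r ≤ h. Put Θ = Γ, x₁:a₁, …, x_r:a_r and κ = a_{r+1}→…→a_h→o. Inverting (abs) gives

> Θ′ ⊢_D yQ₁…Q_s : κ′.

The head y is given a type τ′, for some τ = b₁→…→b_m→o in Θ(y). Removing the first s entries of the sequence τ′ gives κ′. Removing more than m entries would give ∗, which differs from κ′. Hence s ≤ m < k, and injectivity gives

> τ = b₁→…→b_s→κ.

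Let τᵢₗ range over the members of bᵢ, with multiplicity, for i ≤ s. Inverting (app) gives a splitting Θ = y:[τ] + ΣΘᵢₗ and judgements Θᵢₗ′ ⊢_D Qᵢ:τᵢₗ′.

Each pair (Θᵢₗ,τᵢₗ) contains fewer occurrences of o than (Γ,σ). By induction, Θᵢₗ ⊢_L trⱼ₋₁(Qᵢ):τᵢₗ. Since r and s are less than k, rules (ax), (app) and (abs) now give Γ ⊢_L trⱼ(Q):σ. ∎

**Lemma 11.** *For closed P and N, we have PN⇓ if and only if, for some multiset a of L-types, one of the following holds:*

- **(i)** *PA⇓ for every A ∈ F_a, and ⊢_D N:a′;*
- **(ii)** *⊢_D P:(a→o)′, and AN⇓ for every A ∈ F_{[a→o]}.*

*Proof.* In case (i), Lemma 10 gives A ∈ F_a with A ≲ N, so PN⇓. In case (ii), it gives A ∈ F_{[a→o]} with A ≲ P, so again PN⇓.

Conversely, suppose PN⇓, and take a derivation as in Lemma 9(2). Its last rule has premises ⊢_L P:a→o and ⊢_L N:a. The single use of (val) lies on one side only.

If it lies on the side of P, the derivations for N translate to give ⊢_D N:a′. For each A ∈ F_a, Lemma 10(1) and (app) give ⊢_L PA:o, so PA⇓ by Lemma 9(1). This is case (i).

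If it lies on the side of N, then ⊢_D P:(a→o)′. For each A ∈ F_{[a→o]} we have ⊢_L AN:o, so AN⇓. This is case (ii). ∎

### 5.3 The basis

**Proposition 12.** *The lazy calculus has a basis.*

*Proof.* Take two kinds of sets of closed terms:

> U_T = {M : TM⇓}, for closed terms T;
>
> W_σ = {M : ⊢_D M:σ}, for D-types σ.

They are uniformly r.e. Give U_I the index 0, so that (B2) holds.

The sets U_T are upward closed for ≲, so they satisfy (B1) and (B4). The sets W_σ satisfy (B1) by Lemma 8. They satisfy (B4) because they contain no unsolvable term.

It remains to prove (B3). For W_σ it is exactly rule (app). For U_T, put G = λmn.T(mn). Then MN ∈ U_T if and only if (GM)N⇓. Apply Lemma 11 with P = GM.

Case (i) says that M ∈ U_{λm.GmA} for all A ∈ F_a, and that N ∈ W_{τ′} for all τ in a.

Case (ii) says, by rule (app), that there is a multiset c of D-types such that ⊢_D G : c→(a→o)′, that M ∈ W_τ for all τ in c, and that N ∈ U_A for all A ∈ F_{[a→o]}.

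Each alternative requires finitely many tokens of M and finitely many tokens of N. The alternatives can be enumerated uniformly in T, which gives (B3). ∎

Propositions 1, 7 and 12 prove **Theorem A**.

## 6. Which theories are induced?

We now prove Theorem B.

### 6.1 Necessity

An encoding is a computable function, since it is given by three fixed clauses. Two processes are weakly bisimilar when there exists a relation that contains them and satisfies an arithmetical condition. So every induced theory is Σ¹₁.

Suppose an adequate encoding induces E, and M E N. For every closing context C we have C[M] E C[N]. Their encodings are bisimilar, so C[M]⇓ if and only if C[N]⇓. Thus E ⊆ ≃.

### 6.2 Grading a theory by ordinals

Let E be a Σ¹₁ theory. We adapt the use of tree ranks by Fokina et al. [11], who reduce Σ¹₁ equivalence relations to isomorphism of computable structures. Here the reduction must also be compositional.

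Let 𝕆 consist of the computable ordinals and a largest element ∞. Write β ≺ α if β < α or β = α = ∞, and put ∞+1 = ∞. We use two standard facts.

**Trees.** By Kleene's normal form, there are uniformly computable nonempty trees 𝒯ₑ, indexed by equations e between closed terms, such that e ∈ E if and only if 𝒯ₑ has an infinite branch. Give a node rank ∞ if it lies on an infinite branch, and its usual ordinal rank otherwise. All ranks lie in 𝕆. If a node has rank α, then each of its children has rank ≺ α, and for every β ≺ α some child has rank at least β. The *rank of e* is the rank of the root of 𝒯ₑ.

**Harrison's order [12].** There is a computable linear order H that is not a well-order and whose well-ordered initial segment has type ω₁^CK. The rank of h ∈ H is its position if h lies in that segment, and ∞ otherwise. Every element of 𝕆 occurs as a rank. If h has rank α, the ranks of the elements below h are exactly the β ≺ α.

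For α ∈ 𝕆, let E_α be the least theory containing all equations of rank at least α. Then E_α ⊆ E_β for β ≤ α, and E_∞ = E.

For a finite set Δ of equations, write Δ ⊢ K₀ = K if this equation belongs to the theory generated by Δ. This relation is r.e. Moreover, K₀ E_α K holds exactly when Δ ⊢ K₀ = K for some finite Δ whose members all have rank at least α.

### 6.3 The servers

We use the following outcomes at a location p.

- For α ∈ 𝕆, the state C_α can move silently to C_β for any β ≤ α. It can output p̄⟨p⟩ and move to C_β for any β ≺ α.
- The state Z can perform any input on p, and the output p̄⟨p⟩, always returning to Z.

No other outcome is weakly bisimilar to C_∞. Indeed, Z has inputs, and C_α has no infinite sequence of outputs when α < ∞.

The second component of a query is now the code of a closed term K. Define

> Φ_M(w,K) = {Z} ∪ {C_α : w has no repetition and M^w E_α K}.

These sets are closed under silent steps. We construct machines for which the encoding (2) satisfies

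> ⟦M⟧ₚ ≈ Srvₚ(Φ_M).  (5)

**Attempts.** On a query (w,K), with w = y₁…yₙ, each machine may succeed at once and then behave as Z. Alternatively, it chooses a closed term K₀ as follows.

- **Var** verifies x = yᵢ for some i and sets K₀ = λz₁…zₙ.zᵢ. Alternatively, it *bets* that x ∉ w and sets K₀ = λz₁…zₙ.Ω₀.
- **Abs** calls its subterm with (wx,K) and sets K₀ = K.
- **App** guesses closed terms K₁ and K₂, and calls its subterms with (w,K₁) and (w,K₂). It sets K₀ = λz₁…zₙ.(K₁z₁…zₙ)(K₂z₁…zₙ).

The machine then guesses a finite Δ, verifies Δ ⊢ K₀ = K, guesses h ∈ H, and succeeds. It keeps the locations of the copies called in this attempt. Each of those copies is now in an outcome state.

**Countdown.** After such an attempt, the machine holds h and one node of each tree 𝒯ₑ with e ∈ Δ, initially the root. It then works in rounds.

In each round it first receives one output from each called copy. It then outputs p̄⟨p⟩, while replacing h by a smaller element and each node by one of its children. If these replacements are impossible, it cannot output. At any time it may also silently replace h by a smaller element.

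**Alarms.** At any time during the countdown, the machine may switch to behaving as Z by performing one of the following actions:

- verifying yᵢ = yⱼ for some i ≠ j;
- verifying x = yᵢ, if it has bet that x ∉ w;
- sending a name to a called copy, which is possible exactly when that copy is in state Z.

Alarms are what allow us to do without mismatch.

### 6.4 Correctness

We prove (5) by induction, replacing the subterms by their servers.

Whether an alarm is available does not change during a countdown. If one is available, the state is weakly bisimilar to Z. This is because every derivative can silently reach the behaviour Z, and all its visible actions are actions of Z.

Now consider a countdown state S in which no alarm is available. Give a called copy in state C_α the value α+1 if its output for the current round has been received, and the value α otherwise. Let γ(S) be the minimum of these values, the ranks of the current nodes, and the rank of h.

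**Lemma 13.** *S ≈ C_{γ(S)}.*

*Proof.* We check three properties.

First, no silent step increases any of the quantities defining γ. An output on p replaces each of them by one that is ≺ it. Hence a silent step leads to a state S′ with γ(S′) ≤ γ(S), and an output leads to a state S′ with γ(S′) ≺ γ(S).

Second, if β < γ(S), the machine can silently replace h by an element of rank β. The new state has γ = β.

Third, suppose β ≺ γ(S). Each copy whose output is still awaited can output and move to C_β. Each copy whose output has already been received is in some state C_α with α ≥ β. Each current node has a child of rank at least β, and there is an element of rank β below h. So the machine can complete the round and reach a state with γ = β.

These properties show that the pairs (S, C_{γ(S)}) form a weak bisimulation. ∎

By Lemma 4, it remains to identify the outcomes of successful attempts. The outcome Z is always possible. If w has a repetition, it is the only outcome, because an alarm is always available.

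Suppose w has no repetition, and let P be the term being encoded. We show that an attempt with no available alarm can produce C_γ exactly when P^w E_γ K.

Suppose such an attempt produces C_γ. Every equation of Δ has rank at least γ, so K₀ E_γ K. Every called copy is in a state C_α with α ≥ γ. We check that P^w E_γ K₀.

- If P is a variable, any bet made was correct, so P^w = K₀.
- If P = λx.M, the call gives M^{wx} E_γ K. Here M^{wx} = P^w and K = K₀.
- If P = MN, the calls give M^w E_γ K₁ and N^w E_γ K₂. Since E_γ is a theory, (1) gives P^w E_γ K₀.

Thus P^w E_γ K in each case.

Conversely, suppose P^w E_γ K. For a variable, choose the correct index or the correct bet. For an abstraction, let the called copy move to C_γ. For an application MN, choose K₁ = M^w and K₂ = N^w, and let both copies move to C_∞.

In each case K₀ E_γ K. Choose a witnessing Δ whose equations have rank at least γ, and choose h of rank exactly γ. By Lemma 13, this attempt produces C_γ. This proves (5).

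### 6.5 Proof of Theorem B

If M E N, then M^w E_α N^w for every α and every list w of distinct names. Hence Φ_M = Φ_N, and the encodings are weakly bisimilar by (5). Since E is closed under name substitutions, they are even related by ≈ᶜ.

Conversely, suppose the encodings are weakly bisimilar. Let w list the free variables of M and N without repetition, and ask both servers the query (w,M^w). The server for M can output and move to C_∞. The server for N must match this step, so C_∞ ∈ Φ_N(w,M^w). Thus N^w E M^w, and M E N. This proves part (1).

For part (2), suppose also that E ⊆ ≃. Combine the two constructions according to the parity of the second component of a query. On 2t, the machines act as in Section 3.4 for the token t. On 2k+1, they act as in this section for the closed term with code k. Calls preserve parity, so both analyses apply unchanged.

The empty word still asks about convergence, so the encoding is adequate. If M E N, then also M ≃ N, and the two servers agree on queries of both kinds. Conversely, if the encodings are bisimilar, the odd queries show that M E N. ∎
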